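\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\cs}{{\times}}
\newcommand{\nt}{{\circ}}
\newcommand{\di}{{\Diamond}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Decomposition numbers for the (walled) Brauer algebra]
{Decomposition numbers for the (walled) Brauer algebra by counting
composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cap and curl diagram formula, due to Martin
and to Cox and De Visscher, for the decomposition numbers of the complex
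Brauer and walled Brauer algebras. The proof counts composition factors
of restricted standard modules, using the eigenvalue of a single element
and Pieri's rule. It needs neither the classification of blocks nor the
theory of translation functors, and the blocks are obtained as a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer algebra $B_n(\delta)$ arose in the invariant theory of the
orthogonal and symplectic groups \cite{brauer}. Its subalgebra
$B_{r,s}(\delta)$, the walled Brauer algebra, plays the same part for the
general linear group acting on mixed tensors \cite{koike,turaev}. Over
$\CC$ both are semisimple when $\delta$ is not an integer
\cite{wenzl,cddm}. For integral $\delta$ the basic problem is to find the
composition factors of the standard modules.

Martin \cite{martin} solved this problem for the Brauer algebra. Cox and
De Visscher \cite[Theorems 4.10 and 5.8]{cd} then treated the two algebras
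together, expressing the answer through the cap diagrams of Brundan and
Stroppel \cite{bs1} and a variant which they call curl diagrams. Their
proof is an induction resting on three bodies of earlier work: the
classification of the blocks \cite{cdm,cdm2,cddm}, the theory of
translation functors for towers of recollement \cite{cdm3}, and the
existence of homomorphisms between neighbouring standard modules
\cite{dwh,cddm}.

The formula has since been explained by stronger structural results.
Brundan and Stroppel \cite{bs} used the general linear supergroup to show
that $B_{r,s}(\delta)$ is Morita equivalent to a truncation of a Khovanov
arc algebra. Hirota \cite{hirota} recovers this from the uniqueness of
tensor product categorifications \cite{lw}. For the Brauer algebra there
are the Koszul gradings of Ehrig and Stroppel \cite{es}, a Fock space
formulation by Rui and Song \cite{rs}, and a description by Jucys-Murphy
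elements due to Shalile \cite{shalile}.

In this paper we will prove the formula for both algebras starting from
the definition of the standard modules. We assume only that the algebras
are quasihereditary, with the formal properties listed in (\ref{tri})
below, and three textbook facts about symmetric groups. Regard the rows of
the decomposition matrix as a basis of the free abelian group on the set
of weights. Restriction gives operators $T$ on this group such that both
$T$ and its transpose $T^*$ have non-negative matrices in this basis. If a
row is an eigenvector of $T^*T$, then positivity leaves almost no choice
for its image under $T$. The one multiplicity which remains concerns
weights differing by two boxes, and is found from Pieri's rule. This
argument takes the place of the block classification and of the analysis
of translated simple and projective modules.

Several ingredients are borrowed. The induction, which moves one symbol of
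a diagram at a time, is that of \cite{martin,cd}. The three lemmas of
Section \ref{basics} are known \cite{dwh,nazarov,cddm,bs}, and we include
their short proofs so that nothing is hidden in them. Splitting
restriction by eigenvalues, and the resulting Fock space operators, appear
in \cite{bs,entova,rs}. The idea of testing indecomposability by
translating there and back is modelled on Brundan's treatment of tilting
modules for $\mathfrak{gl}(m|n)$ \cite{brundan}. Our contribution is to
show that these ingredients suffice on their own, at the level of
multiplicities. We do not revisit the projective resolutions which are
also constructed in \cite{cd}.

Section \ref{basics} contains all the calculations with modules. In
Section \ref{trans} we define the operators $T$ and derive a recursion for
the rows of the decomposition matrix. Section \ref{diag} introduces cap
and curl diagrams and states the main theorem, which is proved in Section
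\ref{proof}.

\section{The Brauer and walled Brauer algebras}\label{basics}

We work over $\CC$, and $\delta$ is a non-zero integer. (For $\delta=0$
see Remark \ref{zero}.) The algebra $B_n$ has a basis of diagrams, each of
which joins $n$ northern and $n$ southern nodes in pairs. A line is an
\emph{arc} if its ends are on the same edge, and is \emph{propagating}
otherwise. Diagrams are multiplied by stacking, each closed loop being
replaced by a factor $\delta$. For $B_{r,s}$ we put a wall after the first
$r$ of $r+s$ nodes, and allow only those diagrams in which the lines
crossing the wall are precisely the arcs.

To treat the two cases together let $a$ stand for $n$ or $(r,s)$, and
$|a|$ for $n$ or $r+s$. The permutation diagrams in $B_a$ form a group
$\Sigma_a$, equal to $\Sigma_n$ or $\Sigma_r\times\Sigma_s$. For distinct
nodes $i,j$ let $s_{ij}$ be the transposition, and let $e_{ij}$ be the
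diagram with an arc $\{i,j\}$ on each edge and all other lines vertical.
In the walled case just one of these two diagrams is allowed, and we set
the other equal to $0$. The $s_{ij}$ and $e_{ij}$ generate $B_a$.

A \emph{weight} is a partition $\mu$ in the Brauer case and a bipartition
$\mu=(\mu^L,\mu^R)$ in the walled case. Its \emph{size} $|\mu|$ is the
total number of boxes, and its \emph{degree} $\deg\mu$ is $|\mu|$ or
$(|\mu^L|,|\mu^R|)$ respectively. Write $\eta\sim\mu$ if $\eta$ and $\mu$
differ by one box. Let $\Lambda_a$ be the set of weights of degree $n-2t$,
respectively $(r-t,s-t)$, for some $t\geq0$.

Let $S^\mu$ be the simple $\Sigma_{\deg\mu}$-module labelled by $\mu$, and
let $c(\mu)$ be the sum of the contents (column minus row) of all boxes of
$\mu$. We use the following facts about symmetric groups
\cite[Chapter I]{macdonald}. Restriction and induction by one letter
remove and add a box in all possible ways, each once. Inducing
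$S^\mu\boxtimes\mathrm{triv}$ from $\Sigma_{n-2}\times\Sigma_2$ to
$\Sigma_n$ adds two boxes in different columns in all possible ways, each
once (Pieri's rule). The sum of all transpositions acts on $S^\mu$ as
$c(\mu)$.

Let $H(a,m)$ have as basis the diagrams with northern nodes of type $a$,
southern nodes of type $m$, and no southern arc. It is a
$(B_a,\Sigma_m)$-bimodule, where a product having a southern arc is set to
zero. The \emph{standard module} for $\mu\in\Lambda_a$ is
$$\Delta_a(\mu)=H(a,m)\otimes_{\CC\Sigma_m}S^\mu,\qquad m=\deg\mu.$$
The algebra $B_a$ is quasihereditary with these standard modules; see
\cite[Section 2]{cdm} and \cite[Sections 2 and 3]{cddm}. Their heads
$L_a(\mu)$ are the simple modules, with projective covers $P_a(\mu)$. The
numbers
$$D_{\lambda\mu}=[\Delta_a(\mu):L_a(\lambda)]=(P_a(\lambda):\Delta_a(\mu))$$
do not depend on the choice of $a$ with $\lambda,\mu\in\Lambda_a$, and we
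put $D_{\lambda\mu}=0$ if there is no such $a$. They satisfy
\begin{equation}\label{tri}
D_{\lambda\lambda}=1,\qquad
D_{\lambda\mu}=0\ \text{ if $\mu\neq\lambda$ and $|\mu|>|\lambda|-2$.}
\end{equation}
These are formal consequences of filtering $B_a$ by the number of
propagating lines and localising at an idempotent $\delta^{-1}e_{ij}$.
They are all that we quote about $B_a$.

Write $b\to a$ if $a$ is obtained from $b$ by increasing one of $n$, $r$,
$s$ by one. Adding a vertical line then embeds $B_b$ in $B_a$.

\begin{lem}\label{branch}
If $b\to a$ and $\mu\in\Lambda_a$ then $\res_{B_b}\Delta_a(\mu)$ has a
filtration whose factors are the $\Delta_b(\eta)$ with $\eta\in\Lambda_b$
and $\eta\sim\mu$, each occurring once.
\end{lem}

\begin{proof}
Let $j$ be the extra northern node and $m=\deg\mu$. The diagrams in which
$j$ is on a propagating line give a $B_b$-submodule. Using the action of
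$\Sigma_m$ we can make this line end at a fixed southern node. Deleting it
identifies the submodule with
$H(b,m^-)\otimes_{\CC\Sigma_{m^-}}\res S^\mu$, where $m^-$ has one node
fewer than $m$.

The quotient is given by the diagrams in which $j$ is on an arc. Move the
end $j$ of that arc to a new southern node (across the wall, if there is
one), and call the enlarged southern edge $m^+$. This is a bijection with
the basis of $H(b,m^+)$. It respects the action of $B_b$, since products
in which $j$ becomes propagating correspond to products with a southern
arc at the new node. So the quotient is
$$H(b,m^+)\otimes_{\CC\Sigma_m}S^\mu\cong
H(b,m^+)\otimes_{\CC\Sigma_{m^+}}\ind S^\mu.$$
Either piece is zero if there are no diagrams of its kind. Now apply the
branching rule for symmetric groups.
\end{proof}

Put $\delta'=\delta-1$ in the Brauer case and $\delta'=\delta$ in the
walled case, and define
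$$\omega_{ij}=s_{ij}-e_{ij},\qquad z_a=\sum_{i<j}\omega_{ij},\qquad
\gamma(\mu)=c(\mu)+\tfrac12\delta'|\mu|.$$

\begin{lem}\label{scalar}
The element $z_a$ acts on $\Delta_a(\mu)$ as the scalar
$\gamma(\mu)-\frac12\delta'|a|$. Hence $D_{\lambda\mu}\neq0$ implies
$\gamma(\lambda)=\gamma(\mu)$.
\end{lem}

\begin{proof}
Consider $h\otimes w$, where $h$ is a diagram with
$t=\frac12(|a|-|\mu|)$ arcs. If $\{i,j\}$ is an arc of $h$ and $k$ is a
third northern node then $s_{ik}h=e_{jk}h$. Indeed, both sides (when
allowed) join $j$ to $k$, and $i$ to the former partner of $k$. Likewise
$s_{jk}h=e_{ik}h$, and so $(\omega_{ik}+\omega_{jk})h=0$. Thus all terms
of $z_a$ which link an arc to a node outside it cancel. Each arc $\{i,j\}$
contributes $\omega_{ij}h=-\delta'h$. If $i$ and $j$ are both on
propagating lines then $e_{ij}h=0$, and these pairs together act on $w$ as
the sum of all transpositions. The total is $c(\mu)-t\delta'$, as
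required.
\end{proof}

\begin{lem}\label{two}
Suppose that $\gamma(\lambda)=\gamma(\mu)$ and that $\lambda$ is obtained
from $\mu$ by adding two boxes, one to each component in the walled case.
Then $D_{\lambda\mu}=1$, unless we are in the Brauer case and the boxes
are in the same column, when $D_{\lambda\mu}=0$.
\end{lem}

\begin{proof}
Take $a=\deg\lambda$, so that $L_a(\lambda)$ is $S^\lambda$ with every
$e_{ij}$ acting as zero. We have $\Delta_a(\mu)=\bigoplus V_{ij}$, where
$V_{ij}$ comes from the diagrams whose only arc is $\{i,j\}$. Hence as a
$\Sigma_a$-module $\Delta_a(\mu)$ is induced from the
$\Sigma_{n-2}\times\Sigma_2$-module $S^\mu\boxtimes\mathrm{triv}$, or from
the $\Sigma_{r-1}\times\Sigma_{s-1}$-module $S^\mu$. In the exceptional
case it does not contain $S^\lambda$, so $D_{\lambda\mu}=0$.

Otherwise it contains exactly one copy $U$ of $S^\lambda$. By Lemma
\ref{scalar} the element $z_a$ acts on $U$ as
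$\gamma(\lambda)-\frac12\delta'|\lambda|=c(\lambda)$, and so does
$\sum s_{ij}$. Therefore $\sum e_{ij}u=0$ for all $u\in U$. As
$e_{ij}u\in V_{ij}$, every term of this sum vanishes. So $U$ is a
submodule isomorphic to $L_a(\lambda)$, and $D_{\lambda\mu}=1$.
\end{proof}

\section{Translation operators}\label{trans}

Let $F$ be the free abelian group on the set of all weights, with the form
$\langle\ ,\ \rangle$ for which the weights are orthonormal. A \emph{term}
of an element of $F$ is a weight with non-zero coefficient. By (\ref{tri})
the rows
$$D_\lambda=\sum_\mu D_{\lambda\mu}\,\mu$$
form a second basis of $F$, and if $\lambda\in\Lambda_a$ then all terms of
$D_\lambda$ lie in $\Lambda_a$.

Set $\chi(\mu)=\gamma(\mu)$ in the Brauer case and
$\chi(\mu)=(\gamma(\mu),|\mu^R|-|\mu^L|)$ in the walled case. By Lemma
\ref{scalar}, $\chi$ is constant on the terms of each $D_\lambda$. For
each value $g$ taken by $\chi(\mu)-\chi(\eta)$ with $\mu\sim\eta$, define
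the \emph{translation operator} $T_g:F\to F$ by
$$T_g\,\eta=\sum_{\mu\sim\eta,\ \chi(\mu)=\chi(\eta)+g}\mu.$$
Its transpose $T_g^*=T_{-g}$ is again a translation operator.

\begin{prop}\label{pos}
For every translation operator $T$ and weight $\nu$ we have
$TD_\nu=\sum_\kappa m_\kappa D_\kappa$ with all $m_\kappa\geq0$.
\end{prop}

\begin{proof}
Let $T=T_g$ and $b=\deg\nu$, and take $b\to a$. In the walled case we
increase $s$ or $r$ according as the second coordinate of $g$ is $1$ or
$-1$. Then $T$ maps $\Lambda_b$ into the span of $\Lambda_a$. For
$\mu\in\Lambda_a$ we count the composition factors $L_b(\nu)$ of
$\res\Delta_a(\mu)$, first by Lemma \ref{branch} and then by restricting a
composition series:
$$\sum_{\eta\sim\mu}D_{\nu\eta}
=\sum_{\kappa\in\Lambda_a}[\res L_a(\kappa):L_b(\nu)]\,D_{\kappa\mu}.$$
Multiply by $\mu$ and sum over those $\mu\in\Lambda_a$ with
$\chi(\mu)=\chi(\nu)+g$. As $\chi$ is constant on the terms of each row,
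the left side becomes $TD_\nu$, and the right side becomes the sum of
$[\res L_a(\kappa):L_b(\nu)]\,D_\kappa$ over those $\kappa$ with
$\chi(\kappa)=\chi(\nu)+g$.
\end{proof}

Since rows have non-negative entries there is no cancellation here: if
$m_\kappa>0$ then every term of $D_\kappa$, in particular $\kappa$, is a
term of $TD_\nu$. The next result is the heart of the argument.

\begin{prop}\label{rec}
Let $T$ be a translation operator such that $T\nu=\lambda$ or
$T\nu=\lambda+\lambda^-$, where $|\lambda|=|\nu|+1$ and
$|\lambda^-|=|\nu|-1$. Suppose that $T^*$ sends each term of $T\nu$ to
$\nu$, and that $T^*TD_\nu$ is a multiple of $D_\nu$. Then, respectively,
$$TD_\nu=D_\lambda\qquad\text{or}\qquad
TD_\nu=D_\lambda+(1-D_{\lambda\lambda^-})D_{\lambda^-}.$$
\end{prop}

\begin{proof}
Write $TD_\nu=\sum m_\kappa D_\kappa$ and suppose that $m_\kappa>0$. By
Proposition \ref{pos}, each summand of $\sum m_\kappa T^*D_\kappa$ is a
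non-negative combination of rows. The sum is a multiple of $D_\nu$, so
$T^*D_\kappa=pD_\nu$ for some $p\geq0$. In fact $p>0$, because
$$\langle T^*D_\kappa,D_\nu\rangle=\langle D_\kappa,TD_\nu\rangle>0.$$
Therefore $\langle D_\kappa,T\nu\rangle=\langle T^*D_\kappa,\nu\rangle=p>0$,
so $D_\kappa$ has a term in common with $T\nu$.

On the other hand $\kappa$ is a term of $TD_\nu$, and by (\ref{tri}) all
such terms other than $\lambda$ have size at most $|\lambda|-2$. By
(\ref{tri}) again, $\kappa$ must itself be a term of $T\nu$. Finally, each
term $\mu$ of $T\nu$ has coefficient
$\langle D_\nu,T^*\mu\rangle=\langle D_\nu,\nu\rangle=1$ in $TD_\nu$. This
gives $m_\lambda=1$ and, in the second case,
$D_{\lambda\lambda^-}+m_{\lambda^-}=1$.
\end{proof}

\section{Cap and curl diagrams}\label{diag}

We now recall the diagrams of \cite{cd}. A weight $\lambda$ is recorded by
placing beads on a line of vertices.

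In the walled case the vertices are the integers. For each $i\geq1$ we
place a bead $\up$ at $\lambda^R_i-i+1+\delta$ and a bead $\dn$ at
$i-\lambda^L_i$.

In the Brauer case the vertices are the non-negative elements of
$\ZZ+\frac\delta2$. For each $i\geq1$ put
$$x_i=\lambda^T_i-i+1-\tfrac\delta2,$$
where $\lambda^T_i$ is the length of column $i$. We place a bead at
$|x_i|$, which is $\up$, $\dn$ or $\di$ according as $x_i$ is positive,
negative or zero. (The transpose, which enters \cite{cd} through Theorem
5.1 there, is thus built into our notation.)

In both cases a vertex is labelled $\nt$ if it has no bead, $\cs$ if it
has two, and by its bead if it has one. Vertices with one bead are
\emph{non-trivial}. We identify a weight with this labelling. The
\emph{core} of a weight is the function giving the number of beads at each
vertex.

Adding or removing a box moves one bead from a vertex $u$ to a vertex $v$,
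and we call this a move of \emph{type} $(u,v)$. Explicitly, a bead may
move to an adjacent vertex provided that no vertex ends up with two equal
beads. In the Brauer case a bead arriving at $0$ becomes $\di$, and a bead
leaving $0$ becomes either $\up$ or $\dn$. There is also a move of type
$(\frac12,\frac12)$, which turns a lone bead at $\frac12$ upside down.

\begin{lem}\label{types}
The translation operators are the operators $T_{u,v}$ which send a weight
to the sum of all weights obtained from it by a move of type $(u,v)$. We
have $T_{u,v}^*=T_{v,u}$.
\end{lem}

\begin{proof}
We must show that the type of a move and the change in $\chi$ determine
each other. In the Brauer case a box added to column $i$ has content
$-x_i-\frac\delta2$, so it changes $\gamma$ by
$-x_i-\frac12=\frac12(x_i^2-(x_i+1)^2)$. Hence any move of type $(u,v)$
changes $\gamma$ by $\frac12(u^2-v^2)$. This equals
$\frac12(u-v)(u+v)$, and determines $(u,v)$.

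In the walled case a move of type $(u,u+1)$ either adds a box of content
$u-\delta$ to $\lambda^R$ or removes a box of content $-u$ from
$\lambda^L$. Either way $\chi$ changes by $(u-\frac\delta2,1)$. The
reverse move changes it by the negative of this.
\end{proof}

\begin{lem}\label{core}
Every term of $D_\lambda$ has the same core as $\lambda$.
\end{lem}

\begin{proof}
We use induction on $|\lambda|$, the empty weight being clear. Remove a
box from $\lambda$ to get $\nu$, and choose $T=T_{u,v}$ such that
$\lambda$ is a term of $T\nu$. Then $\lambda$ is a term of greatest size
in $TD_\nu$, so $m_\lambda>0$ in Proposition \ref{pos}. Hence every term
of $D_\lambda$ is a term of $TD_\nu$. These all have the same core, namely
that of $\nu$ with one bead transferred from $u$ to $v$.
\end{proof}

The \emph{cap or curl diagram} $c_\lambda$ is constructed as follows.
Ignore $\nt$ and $\cs$, read $\dn$ and $\di$ as opening brackets and $\up$
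as a closing bracket, and join each matching pair by a \emph{cap}. In the
Brauer case finitely many $\up$s are left over. Counting from the left,
join the first of these to the second, the third to the fourth, and so on,
by \emph{curls}. The remaining non-trivial vertices carry \emph{rays}.

To \emph{reverse} a cap or curl is to interchange $\up$ and $\dn$ at both
of its ends, leaving a $\di$ unchanged. Reversing different sets of caps
and curls of $c_\lambda$ gives different weights, and we let
$d_\lambda\in F$ be the sum of all of these weights (including $\lambda$).

\begin{lem}\label{first}
In the Brauer case, the set of pairs of vertices joined in $c_\lambda$
does not depend on the label of the leftmost non-trivial vertex.
\end{lem}

\begin{proof}
Match brackets among the other non-trivial vertices. Those left over read
$\up\cdots\up\dn\dn\cdots$. The leftmost vertex is joined to the first of
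these $\up$s, if there is one, by a cap or a curl according to its label.
In either event the remaining $\up$s are joined in consecutive pairs.
\end{proof}

\begin{rem}\label{orbit}
The coefficient of $\mu$ in $d_\lambda$ is the number $d_{\lambda\mu}(1)$
of \cite{cd}. To see this, recall that two weights are in the same
\emph{orbit} of the Weyl group used there if they have the same core and,
in the Brauer case, their numbers of labels $\up$ have the same parity.
Here a $\di$ is read as $\dn$ or $\up$ so that the parities agree, and by
Lemma \ref{first} the initial choice is immaterial. By definition
$d_{\lambda\mu}(1)$ is $1$ if $\mu$ is in the orbit of $\lambda$ and
orients $c_\lambda$, and is $0$ otherwise. Orienting means that each cap
and curl is either unchanged or reversed, and that the rays read
$\cdots\up\up\dn\dn\cdots$, with at most one $\up$ in the Brauer case.
Reversals preserve the orbit, and given the rest of the definition the
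orbit condition says just that the rays keep their labels.
\end{rem}

We can now state the theorem of Martin and of Cox and De Visscher.

\begin{thm}\label{main}
For both the Brauer and the walled Brauer algebra we have
$D_\lambda=d_\lambda$ for every weight $\lambda$. That is, for
$\lambda,\mu\in\Lambda_a$ the multiplicity
$[\Delta_a(\mu):L_a(\lambda)]$ is $1$ if $\mu$ is obtained from $\lambda$
by reversing some set of caps and curls of $c_\lambda$, and is $0$
otherwise.
\end{thm}

\section{Decomposition numbers from cap and curl diagrams}\label{proof}

We prove Theorem \ref{main} by induction on $|\lambda|$. Look for a vertex
$v$ labelled $\up$ such that $v-1$ is not a vertex labelled $\up$.

Suppose first that there is none. Then $\lambda$ has no $\up$ in the
Brauer case, and in the walled case every $\up$ is to the left of every
$\dn$. So there are no caps or curls, and $d_\lambda=\lambda$. Any other
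weight $\mu$ with the same core arises by changing $\dn$ to $\up$ on a
finite non-empty set $Y$ of vertices, and $\up$ to $\dn$ on a set $X$.
Here $X=\emptyset$ in the Brauer case and $|X|=|Y|$ in the walled case.
Thus
$$|\mu|-|\lambda|=2\sum_{y\in Y}y-2\sum_{x\in X}x>0,$$
and $D_\lambda=\lambda$ by Lemma \ref{core} and (\ref{tri}). This includes
the empty weight.

Now suppose that $v$ exists. The table lists the possible labels of
$\lambda$ at $v-1$ and $v$ (at $v$ alone in case (iii)). In each case it
defines an operator $T$, and a weight $\nu$ which agrees with $\lambda$
elsewhere and has one box fewer. The last column gives the effect of $T$
on an arbitrary weight with the same core as $\nu$, where $y$ stands for
$\dn$ or $\up$. Cases (iii), (v) and (vi) occur only for the Brauer
algebra, and there case (i) is understood to exclude $v=1$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{lc|c|c|c|l}
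&&\lambda&\nu&T&\text{effect of }T\\ \hline
\text{(i)}&&\nt\up&\up\nt&T_{v-1,v}&y\nt\mapsto\nt y\\
\text{(ii)}&&\cs\up&\up\cs&T_{v,v-1}&y\cs\mapsto\cs y\\
\text{(iii)}&v=\frac12&\up&\dn&T_{1/2,1/2}&\dn\mapsto\up,\ \ \up\mapsto\dn\\
\text{(iv)}&&\dn\up&\nt\cs&T_{v,v-1}&\nt\cs\mapsto\dn\up+\up\dn\\
\text{(v)}&v=1&\di\up&\nt\cs&T_{1,0}&\nt\cs\mapsto\di\up+\di\dn\\
\text{(vi)}&v=1&\nt\up&\di\nt&T_{0,1}&\di\nt\mapsto\nt\up+\nt\dn
\end{array}$$
In every row, $T^*$ sends each term on the right of an arrow back to the
weight on its left. So on weights with the core of $\nu$ the operator
$T^*T$ is multiplication by $1$ in cases (i)--(iii) and by $2$ in cases
(iv)--(vi). In the latter cases $T\nu=\lambda+\lambda^-$, where
$\lambda^-$ has one box fewer than $\nu$. By Lemma \ref{core}, Proposition
\ref{rec} applies in all six cases. Moreover $D_\nu=d_\nu$ by induction.

\noindent{\bf Cases (i)--(iii):} The same pairs of non-trivial vertices
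are joined in $c_\nu$ and in $c_\lambda$. In (i) and (ii) this is because
only a $\nt$ or $\cs$ has changed place, and in (iii) it is Lemma
\ref{first}. As $T$ commutes with reversing these pairs, we have
$D_\lambda=TD_\nu=Td_\nu=d_\lambda$.

\noindent{\bf Cases (iv) and (v):} The weights $\lambda$ and $\lambda^-$
are obtained by moving different beads of $\nu$. So they differ by two
boxes in different components (walled case) or different columns (Brauer
case), and they have the same value of $\chi$. Lemma \ref{two} gives
$D_{\lambda\lambda^-}=1$, and hence $D_\lambda=TD_\nu=Td_\nu$. Now
$c_\lambda$ is $c_\nu$ with one extra cap joining $v-1$ and $v$, and $T$
inserts this cap both unreversed and reversed. Thus $Td_\nu=d_\lambda$.

\noindent{\bf Case (vi):} Here $\lambda$ and $\lambda^-$ are obtained by
moving the same bead of $\nu$, so they differ by two boxes in one column.
Lemma \ref{two} gives $D_{\lambda\lambda^-}=0$, and hence
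$TD_\nu=D_\lambda+D_{\lambda^-}$. By Lemma \ref{first} the same pairs of
non-trivial vertices are joined in $c_\nu$, $c_\lambda$ and
$c_{\lambda^-}$, and so $Td_\nu=d_\lambda+d_{\lambda^-}$. As
$D_{\lambda^-}=d_{\lambda^-}$ by induction, we obtain
$D_\lambda=d_\lambda$.

This proves Theorem \ref{main}.\qed

\begin{example}
Consider the Brauer algebra with $\delta=1$. The weight
$(1,1)=\nt\cs\dn\cdots$ has no $\up$, so $D_{(1,1)}=(1,1)$. Case (iv)
takes us to $(2,1)=\dn\up\dn\cdots$ and gives $D_{(2,1)}=(2,1)+(1)$. Case
(iii) then turns the cap into a curl, taking us to
$(2,2)=\up\up\dn\cdots$ and giving $D_{(2,2)}=(2,2)+\emptyset$.
\end{example}

The classification of blocks in \cite{cdm,cdm2,cddm}, which was the
starting point of \cite{martin,cd}, now follows.

\begin{cor}
Two weights in $\Lambda_a$ label simple modules in the same block of $B_a$
if and only if they are in the same orbit.
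\end{cor}

\begin{proof}
The blocks are the classes of the equivalence relation generated by
$D_{\lambda\mu}\neq0$. Reversals preserve orbits, so each block lies in
one orbit. If $c_\lambda$ has a cap or curl then the block of $\lambda$
contains a smaller weight. So every block contains a weight without caps
or curls, and an orbit has only one such weight. Indeed, in the walled
case all its $\up$s precede all its $\dn$s, and it is determined by its
core. In the Brauer case only its leftmost non-trivial vertex can be
$\up$, and this is decided by the core and the parity.
\end{proof}

\begin{rem}\label{zero}
As in \cite{cd} we have assumed that $\delta\neq0$. When $\delta=0$ the
algebra $B_a$ is still cellular, but $\emptyset$ does not label a simple
module if $|a|>0$ (see \cite{martin,bs}). The remaining multiplicities
$[\Delta_a(\mu):L_a(\lambda)]$ satisfy (\ref{tri}) and are independent of
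$a$, by localising at an idempotent $e_{ij}e_{jk}$. If we put
$D_\emptyset=\emptyset$ then the proof of Theorem \ref{main} applies
unchanged, since Proposition \ref{pos} uses $L_b(\nu)$ only for
$b=\deg\nu$.
\end{rem}

\end{document}
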